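\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Psaut}{\operatorname{Psaut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Pseudoautomorphisms of $\P^3$ blown up at $8$ points, without flops]
{Pseudoautomorphisms of $\P^3$ blown up at $8$ very general points, without flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

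\begin{document}

\begin{abstract}
We give an elementary proof, in every characteristic, of Gachet's theorem that the blow-up of $\P^3$ at $8$ very general points has no nontrivial pseudoautomorphism. The minimal model program is replaced by the fact that a birational map of smooth projective surfaces cannot contract a curve of genus one. We also give a short proof that the Coble representation is injective for $r\ge 8$ points of $\P^3$.
\end{abstract}

\maketitle

\section{Introduction}

The plane blown up at nine or more very general points has no nontrivial automorphism \cite{Cob16,Hir88,Koi88}. In higher dimension the natural symmetries of such blow-ups are the \emph{pseudoautomorphisms}, that is, the birational self-maps that are isomorphisms in codimension one. Gachet \cite[Theorem 1.1]{Gac25} proved the following result, and the purpose of this note is to give it a simpler proof.

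\begin{theorem}\label{thm-main}
Over an uncountable algebraically closed field of any characteristic, the blow-up $X$ of $\P^3$ at $8$ very general points satisfies $\Psaut(X)=\{\id\}$.
\end{theorem}

The eight points lie on a curve $C$ of genus one, the base locus of the pencil $|-\frac12K_X|$. One would like to restrict a pseudoautomorphism $g$ to $C$, as Hirschowitz does with a plane cubic in \cite{Hir88}. The difficulty is that $g$ might be undefined along $C$. In \cite{Gac25} this is overcome in three steps. First, $g$ is factored into flops, using the minimal model program through \cite{SX23}. Next, the study of $(-2)$-curves in \cite{LO16} shows, flop by flop, that a very general member of the pencil avoids the flopping curves. It follows that $g$ is regular along $C$ and that $g^*$ preserves a quadratic form on $\Pic(X)$.

We need none of these steps. The map $g$ sends a general member $S$ of the pencil birationally to another member, and the only curve it could contract on $S$ is $C$. Since $C$ is not rational, this map of surfaces is an isomorphism, whether or not $g$ is defined along $C$. The isomorphism computes $g^*$ up to multiples of $-\frac12K_X$, and a count of sections removes that ambiguity. Thus the proof uses only textbook facts on curves and surfaces. It works under one explicit condition on the points (Definition \ref{def-free}), over any algebraically closed field, and with no condition on the $j$-invariant of $C$.

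The other ingredients are not new. Restriction to a curve of genus one goes back to \cite{Cob16,Giz81,Hir88}, and the middle step of Proposition \ref{prop-classes} is a version of the computation in \cite[Lemmas 4.2 and 5.1]{Gac25}. The geometry of the pencil and the genericity argument in Section \ref{sec-2} are standard; compare \cite[Section 2]{LO16} and \cite[Lemma 4.1]{Gac25}.

For completeness we also prove the second theorem of \cite{Gac25}, which answers a question of Dolgachev and Ortland \cite{DO88}.

\begin{theorem}\label{thm-coble}
The Coble representation $\co_{3,r}$ of the Weyl group $W_{3,r}$ is injective for all $r\ge 8$.
\end{theorem}

Here too the strategy is that of \cite{Hir88,Gac25}, but we carry it out on the curve alone, without pseudoautomorphisms. Subsection \ref{ssec-coble} is needed only for Theorem \ref{thm-coble}.

Our methods say nothing about pseudoautomorphisms of $\P^3$ blown up at $r\ge 9$ very general points. For biregular automorphisms of very general blow-ups of other varieties, see \cite{Sar26}.

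\section{Notation and preliminaries}\label{sec-2}

The ground field $k$ is algebraically closed, of any characteristic. It is assumed uncountable only in Lemma \ref{lem-general}, Subsection \ref{ssec-coble} and the two theorems. Picard groups are written additively.

A pseudoautomorphism $g$ of a smooth projective variety $X$ restricts to an isomorphism $U\to V$ of open subsets whose complements have codimension at least two. Line bundles and their sections extend uniquely across these complements. Hence $g$ induces an automorphism $g^*$ of $\Pic(X)$ that fixes $K_X$, and isomorphisms $H^0(X,D)\simeq H^0(X,g^*D)$.

A birational map $f$ between smooth projective surfaces is a sequence of blow-ups of points followed by a sequence of blow-downs. Moreover, if $f^{-1}$ is not a morphism, then $f$ contracts a curve \cite[Theorems V.5.5 and V.5.2]{Har77}. We use this in the following form:
\begin{equation}\tag{$*$}\label{eq-surf}
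\parbox{0.85\textwidth}{\emph{every curve contracted by $f$ is rational, and $f$ is an isomorphism if neither $f$ nor $f^{-1}$ contracts a curve.}}
\end{equation}

\subsection{The pencil of quadrics}

By a \emph{quartic curve} we mean a smooth curve $C$ of bidegree $(2,2)$ on a smooth quadric in $\P^3$. It has genus one and is the complete intersection of two quadrics. The quadrics containing it form a pencil whose general member is smooth. Let $\eta\in\Pic(C)$ be the hyperplane class.

\begin{definition}\label{def-free}
A tuple $(p_1,\ldots,p_8)$ of points of $\P^3$ is \emph{free} if it lies on a quartic curve $C$ such that $\eta,p_1,\ldots,p_8$ are linearly independent over $\Z$ in $\Pic(C)$.
\end{definition}

The points of a free tuple are distinct. Let $\eps:X\to\P^3$ be their blow-up, $H$ the pullback of the hyperplane class, and $E_1,\ldots,E_8$ the exceptional divisors. These classes form a basis of $\Pic(X)$. Put
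$$Q=2H-\sum_{i=1}^8E_i=-\tfrac12K_X.$$
We identify $C$ with its strict transform in $X$.

\begin{lemma}\label{lem-pencil}
For a free tuple, the following hold.
\begin{enumerate}
\item No four of the points are coplanar.
\item The restriction $\tr:\Pic(X)\to\Pic(C)$ is injective, and $\tr(Q)$ has degree $0$ and infinite order.
\item The system $|Q|$ is a pencil with base locus $C$. A general member $S$ is a smooth quadric blown up at $p_1,\ldots,p_8$, with exceptional curves $E_i\cap S$, and $Q|_S$ is the class of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A plane through four of the points would express $\eta$ as their sum, which proves (1). Assertion (2) holds because $\tr(H)=\eta$ and $\tr(E_i)=p_i$. Every quadric through the eight points contains $C$, since otherwise it would cut out $\sum p_i$ and give $2\eta=\sum p_i$. Any two quadrics containing $C$ are smooth along $C$ and meet transversally along it. So $|Q|$ consists of their strict transforms, and (3) follows.
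\end{proof}

\begin{lemma}\label{lem-general}
A very general $8$-tuple of points of $\P^3$ is free.
\end{lemma}

\begin{proof}
Quartic curves are parametrized by a nonempty open subset of the Grassmannian of pencils of quadrics, which has dimension $16$. So the tuples $(C,p_1,\ldots,p_8)$ with $p_i\in C$ form an irreducible variety $Y$ of dimension $24$. Each nontrivial relation $d\eta=\sum a_ip_i$ defines a closed subset $Z\subset Y$, and $Z\ne Y$. Indeed, $Z$ is empty if all the $a_i$ vanish, and if $a_i\neq0$, then the class $a_ip_i$ varies when $p_i$ moves on $C$.

Let $\pi:Y\to(\P^3)^8$ forget the curve. Choose a point of $Y$ outside the countably many subsets $Z$. It is alone in its fiber, because its curve is the intersection of the quadrics through its eight points. Thus $\pi$ is generically finite, hence dominant. Each $\pi(Z)$ has dimension at most $23$, so a very general tuple lies in $\pi(Y)$ and in no $\pi(Z)$.
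\end{proof}

\subsection{The Weyl group and the Coble representation}\label{ssec-coble}

Let $r\ge 8$. We recall the definitions from \cite{Dol83,DO88}. Let $\mathrm H_r$ be the lattice with orthogonal basis $h_0,\ldots,h_r$, where $(h_0,h_0)=2$ and $(h_i,h_i)=-1$ for $i\geq 1$. Put
$$\alpha_0=h_0-h_1-h_2-h_3-h_4,\qquad \alpha_i=h_i-h_{i+1}\quad(1\le i<r).$$
The Coxeter group $W_{3,r}$ of the diagram $T_{2,4,r-4}$ is infinite, and its generators $s_0,\ldots,s_{r-1}$ act on $\mathrm H_r$ by $s_i(x)=x+(x,\alpha_i)\alpha_i$. On $R=\bigoplus\Z\alpha_i$ this is the standard geometric representation. The length of an element equals the number of positive roots that it makes negative \cite[Section 5.6]{Hum90}. So only the identity acts on $R$ as $+1$. No element acts as $-1$, since the positive roots would then be finite in number and $W_{3,r}$ would be finite.

Let $U_r$ be the space of $r$-tuples in $\P^3$ with no four points coplanar, modulo $\PGL_4$. It is a dense open subset of the moduli space of semistable $r$-tuples. The Coble representation $\co_{3,r}:W_{3,r}\to\Bir(U_r)$ sends $s_i$, for $i\ge1$, to the exchange of $p_i$ and $p_{i+1}$. To apply $\co_{3,r}(s_0)$, one places $p_1,\ldots,p_4$ at the coordinate points, keeps them, and maps the other points by $(1/x_1:\cdots:1/x_4)$.

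Fix a curve $C$ of genus one. A \emph{marking} is an injective homomorphism $t:\mathrm H_r\to\Pic(C)$ with $\deg t(h_0)=4$ and $\deg t(h_i)=1$ for $i\ge1$. Markings exist because $k$ is uncountable. The system $|t(h_0)|$ embeds $C$ in $\P^3$ as an intersection of two quadrics, and the points $p_i=t(h_i)$ define a point $P(t)\in U_r$, as in Lemma \ref{lem-pencil}(1). Since $t(R)\subset\Pic^0(C)$, the composite $t\circ w$ is a marking for every $w\in W_{3,r}$. The following description of the Cremona action is well known; compare \cite{PZ14}.

\begin{lemma}\label{lem-marking}
For every marking $t$ and every $w\in W_{3,r}$, the map $\co_{3,r}(w)$ is regular at $P(t)$ and sends it to $P(t\circ w^{-1})$.
\end{lemma}

\begin{proof}
It suffices to treat the generators, and only $s_0$ needs an argument. Below, $i$ and $j$ range over $\{1,2,3,4\}$. Let $q_i\in C$ be the point of class $t(s_0h_i)=t(h_i+\alpha_0)$. The points $p_1,\ldots,p_r,q_1,\ldots,q_4$ are distinct, as $t$ is injective. The coordinate $x_i$ cuts out $q_i+\sum_{j\ne i}p_j$ on $C$. After clearing denominators, the map $(1/x_1:\cdots:1/x_4)$ is therefore given on $C$ by four sections with divisors
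$$p_i+\sum_{j\ne i}q_j,\qquad\text{of class }\ t(h_0+2\alpha_0)=t(s_0h_0).$$
Only the $i$-th section is nonzero at $q_i$. So these sections form a basis of $H^0(C,t(s_0h_0))$, and the embedding they define sends $q_i$ to the $i$-th coordinate point. It sends $p_5,\ldots,p_r$ to their Cremona images, as required.
\end{proof}

\section{Pseudoautomorphisms induce isomorphisms of surfaces}\label{sec-3}

In this section and the next, $X$ is the blow-up of a free tuple and $g\in\Psaut(X)$. Since $g^*K_X=K_X$ and $\Pic(X)$ is torsion free, we have $g^*Q=Q$.

\begin{proposition}\label{prop-surface}
There are smooth members $S,S'\in|Q|$ and an isomorphism $f:S\to S'$ with $f(C)=C$ that has the following property. For each $D\in\Pic(X)$, there is an integer $m$ such that
$$f^*(D|_{S'})=(g^*D-mQ)|_S.$$
\end{proposition}

\begin{proof}
Choose open sets $U,V\subset X$, with complements of dimension at most one, such that $g:U\to V$ is an isomorphism. Removing $C$ and $g^{-1}(C\cap V)$ from $U$, and their images from $V$, we may assume that $U$ and $V$ are both disjoint from $C$.

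As $g^*Q=Q$, the map $g$ permutes the members of the pencil $|Q|$. The complements of $U$ and $V$ contain finitely many curves, and each of them other than $C$ lies in at most one member. Take a general member $S$, with image $S'$. Then $S$ and $S'$ are smooth, and each of $S\setminus U$ and $S'\setminus V$ is the union of $C$ and a finite set.

The isomorphism $g:S\cap U\to S'\cap V$ defines a birational map $f:S\dashrightarrow S'$. The only curve that $f$ or $f^{-1}$ could contract is $C$, which has genus one. By \eqref{eq-surf}, $f$ is an isomorphism. It maps $S\setminus U$ onto $S'\setminus V$, so $f(C)=C$.

Finally, $f^*(D|_{S'})$ and $(g^*D)|_S$ agree on $S\cap U$. They therefore differ by a multiple of the class of $C$, which is $Q|_S$.
\end{proof}

\section{Restricting to the base curve}\label{sec-4}

\begin{proposition}\label{prop-classes}
We have $g^*E_i=E_i$ in $\Pic(X)$ for $1\le i\le 8$.
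\end{proposition}

\begin{proof}
Take $f:S\to S'$ from Proposition \ref{prop-surface}, and let $\gamma$ be the automorphism $f|_C$ of $C$. The normal bundle of $C$ is $\tr(Q)$ in both $S$ and $S'$, so $\gamma^*$ fixes $\tr(Q)$. This class has infinite order. The endomorphism $\gamma^*-\id$ of the elliptic curve $\Pic^0(C)$ thus has infinite kernel, and so it is zero.

Let $e_i=E_i\cap S$ and $e_i'=E_i\cap S'$. By Proposition \ref{prop-surface}, there are classes $D_i=g^*E_i-m_iQ$ with $D_i|_S=f^*e_i'$. Restricting further to $C$ gives $\tr(D_i)=\gamma^*p_i$, whence
$$\tr(D_i-D_j)=\gamma^*(p_i-p_j)=p_i-p_j=\tr(E_i-E_j).$$
Since $\tr$ is injective, the class $L=D_i-E_i$ does not depend on $i$. Write $L=dH-\sum a_iE_i$. On $S$ we have
$$-1=(f^*e_i')^2=(e_i+L|_S)^2=-1+2a_i+(L|_S)^2,$$
so all the $a_i$ are equal to one integer $a$. Moreover $\tr(L)=\gamma^*p_i-p_i$ has degree $0$, so $4d=8a$. This means that $L=aQ$, and therefore
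$$g^*E_i=E_i+n_iQ\qquad\text{with } n_i=a+m_i\in\Z.$$

Now $h^0(X,g^*E_i)=h^0(X,E_i)=1$. If $n_i>0$, then $E_i+n_iQ$ has at least two independent sections, because $|Q|$ is a pencil. If $n_i<0$, it has none, because its pushforward to $\P^3$ has negative degree. Hence $n_i=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec-5}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-general}, it suffices to treat the blow-up $X$ of a free tuple. Let $g\in\Psaut(X)$. By Proposition \ref{prop-classes}, $g^*$ fixes $Q+\sum E_i=2H$, hence it fixes $H$. Since $\eps$ is the morphism defined by $|H|$, there is $\varphi\in\PGL_4(k)$ with $\eps\circ g=\varphi\circ\eps$. The divisor $E_i$ is the only member of $|E_i|$, so $g$ maps it birationally to itself, and $\varphi(p_i)=p_i$. No four of the points $p_i$ are coplanar, so $\varphi=\id$ and $g=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coble}]
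Choose a curve $C$ of genus one with $j(C)\neq 0,1728$, so that every automorphism of $C$ acts on $\Pic^0(C)$ as $\pm1$. Choose a marking $t$. If $w$ lies in the kernel of $\co_{3,r}$, then $P(t\circ w)=P(t)$ by Lemma \ref{lem-marking}. So some projective transformation carries the first tuple to the second. As in Lemma \ref{lem-pencil}, each of the two embedded copies of $C$ is the intersection of the quadrics through the corresponding tuple. The transformation therefore induces an automorphism $\gamma$ of $C$ with $\gamma^*\circ t=t\circ w$. Since $t$ is injective and $t(R)\subset\Pic^0(C)$, the element $w$ acts on $R$ as $\pm1$. We saw in Subsection \ref{ssec-coble} that this forces $w=1$.
\end{proof}

\end{document}
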